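\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Local formulas for the pressure up to the boundary]{Local formulas for the pressure up to the boundary and sharp double regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Constantin's local formula for the pressure up to the boundary of Lipschitz domains in every dimension, and decide when $C^\alpha$ velocities have $C^{2\alpha}$ pressures. Among $C^{1,\alpha}$ domains, this happens for all velocities exactly when the boundary is in the H\"older--Zygmund class of order $1+2\alpha$. For $\alpha<\frac12$ we give a necessary and sufficient condition among all Lipschitz domains. For solutions of the Euler equations the pressure is $C^\alpha$ in every Lipschitz domain. In the plane, for $\alpha<\frac12$, it is $C^{2\alpha}$ if and only if $|u(x)\wedge u(y)|\le C|x-y|^{2\alpha}$ on the boundary.
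\end{abstract}

\maketitle

\section{Introduction}
We study the pressure of an incompressible fluid in a bounded connected Lipschitz domain $\Om\subset\R^d$, $d\ge2$, with outer normal $n$. For $0<\alpha<1$, let $V^\alpha$ be the space of divergence-free $u\in C^\alpha(\oO)^d$ with $u\cdot n=0$ almost everywhere on $\pa\Om$. As in \cite{DLS2}, the pressure of $u$ is the function $p\in C(\oO)$ of mean zero such that
\begin{equation}\label{weak}
-\int_\Om p\,\Delta\vp+\int_{\pa\Om}p\,\pa_n\vp\,dS=\int_\Om u\otimes u:D^2\vp
\qquad\text{for all }\vp\in C^\infty(\R^d).
\end{equation}
We will prove that it exists, is unique, and is the Euler pressure when $u$ solves the Euler equations.

Away from boundaries, Constantin \cite{C} wrote $p$ as a local average $\beta$ plus an integral $\pi$ of squares of velocity increments. When the ball $B(x,r)$ meets the boundary we find
\[
p(x)=\beta(x,r)+\pi(x,r)+\kappa(x,r).
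\]
The new term $\kappa$ involves the velocity only through the vector $u(x)$. It replaces the Neumann datum $u\otimes u:\na n$, which has no classical meaning here.

Let $\Lambda^s$ be the H\"older--Zygmund class, and say that the regularity \emph{doubles} if $p\in\Lambda^{2\alpha}(\oO)$. Let $\lambda(\Om)\in(0,2]$ be the regularity exponent of harmonic functions with zero Neumann data. Our main result, Theorem \ref{main}, says that for $s\le2\alpha$ and $s<\lambda(\Om)$, the pressure is in $\Lambda^s$ if and only if the new term obeys an explicit bound $(G_s)$. It leads to the following statements.
\begin{enumerate}
\item[(a)] For every $0<\alpha<1$, the regularity doubles for all $u\in V^\alpha$ if $\pa\Om\in\Lambda^{1+2\alpha}$. No other $C^{1,\alpha}$ domain has this property (Theorem \ref{sharp}). At the Onsager exponent $\frac13$, the right class of domains is thus $C^{1,2/3}$.
\item[(b)] For $\alpha<\frac12$ and any Lipschitz domain, the regularity doubles for all $u$ vanishing on the boundary if and only if $2\alpha<\lambda(\Om)$. This completes the characterization of the domains in which it always doubles (Theorem \ref{noslip}). They include all convex polytopes.
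\item[(c)] For Euler flows in $L^\infty(dt;V^\alpha)$, the pressure is in $L^\infty(dt;C^\alpha)$ in every Lipschitz domain. If $d=2$ and $\alpha<\frac12$, it is in $L^\infty(dt;C^{2\alpha})$ if and only if $|u(x,t)\wedge u(y,t)|\le C|x-y|^{2\alpha}$ for $x,y\in\pa\Om$ (Theorem \ref{euler}).
\end{enumerate}

Doubling without boundaries is due to Silvestre \cite{Si}; see also \cite{I,C,CD}, and \cite{LZ,DLS2} for $\alpha=\frac12$. The study of bounded domains began in \cite{BT}; see also \cite{BBT,LW}. De Rosa, Latocca and Stefani proved doubling in simply connected $C^{2,1}$ domains for $\alpha\le\frac12$ \cite{DLS2}. For $\alpha>\frac12$ they proved it in simply connected $C^{2,2\alpha-1}$ domains, and observed that this class is needed \cite{DLS1,DLS2}. So the sufficiency in (a) is new mainly for $\alpha\le\frac12$.

The closest work on rough domains is by Bai, Li, Tang and Zhu \cite{BLTZ}, in the plane. For Euler flows they prove doubling in polygons and circular sectors, and $p\in C^\alpha$ in Lipschitz domains, with an example showing that this exponent is optimal. They also show that (\ref{weak}) alone permits singularities at reentrant corners. The idea of removing such singularities by averaging the momentum equation in time, which we use for (c), is theirs.

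Two questions remain. For $\alpha\ge\frac12$ we do not determine how far the condition $2\alpha<\lambda(\Om)$ is necessary. For Euler flows we remove it only when $d=2$ and $\alpha<\frac12$; in particular, for $\alpha\ge\frac12$ we recover the polygons of \cite{BLTZ} only when all angles are less than $\pi/(2\alpha)$.

Section 2 contains the local formula, and Section 3 the estimates for the Neumann problem. The main theorem is proved in Section 4. Statements (a) and (b) are proved in Section 5, and (c) in Section 6. Two elementary lemmas are left to the Appendix.

\section{Averages near the boundary}
We write $\delta(y)=\operatorname{dist}(y,\pa\Om)$ and $\Om_r(x)=\Om\cap B(x,r)$, and $[f]_s$ for the H\"older seminorm. Constants $C,c$ depend on $\Om$ and on the exponents.

We fix finitely many charts in which, in orthonormal coordinates $(y',y_d)$, the domain is $\{y_d>\gamma(y')\}$ with $\gamma$ Lipschitz. We take $r_0\le1$ so small that a large multiple of each ball $B(x,r_0)$, $x\in\pa\Om$, lies in a chart. Let $\chi_0,\chi_1,\dots$ be a finite smooth partition of unity near $\oO$, with $\chi_0\in C_c^\infty(\Om)$ and the other $\chi_j$ supported in such balls. Let $\nu_j$ be the vector $e_d$ of the corresponding chart, and $\nu_0=0$. Integration along paths that go up, across and down shows, for $0<s<1$ and $r\le r_0$, that
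\begin{equation}\label{path}
|\na f|\le A\delta^{s-1}\ \text{ in }\Om_r(x)\quad\Longrightarrow\quad\osc_{\Om_{cr}(x)}f\le CAr^s .
\end{equation}
If the gradient bound holds in all of $\Om$, then $[f]_s\le CA$.

For $0<s<2$ we put
\[
E(f;x,r)=\inf_{l\text{ affine}}\ \sup_{\Om_r(x)}|f-l|,\qquad
\|f\|_{\Lambda^s}=\|f\|_{L^\infty}+\sup_{x\in\oO,\,r>0}\frac{E(f;x,r)}{r^s}.
\]
The space $\Lambda^s(\oO)$ is $C^s$ for $s<1$, the Zygmund class for $s=1$, and $C^{1,s-1}$ for $s>1$. We write $\pa\Om\in\Lambda^{1+s}$ if $\na\gamma\in\Lambda^s$ in the charts. Suppose that $f=f_0+\sum f_t$ in $B(x,r)$, the sum being over a dyadic sequence $t\downarrow0$, and that $|f_t|+t^2|D^2f_t|\le At^s$. Separating $t\le r$ from $t>r$ gives
\begin{equation}\label{dyadic}
E(f;x,r)\le CAr^s+r^2\sup|D^2f_0|.
\end{equation}

Let $\B(x,r)$ be the set of $\vp\in C_c^\infty(B(x,r))$ with $|D^3\vp|\le r^{-d-1}$. For a distribution $T$ supported in $\oO$, let
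\[
N_s(T)=\sup\{r^{-s}|T(\vp)|:\ \vp\in\B(x,r),\ x\in\R^d,\ r>0\}.
\]
Up to a constant, it suffices to take $r\le r_0$ and balls that lie in $\Om$ or are centered on $\pa\Om$. We denote the two sides of (\ref{weak}) by $\langle Lp,\vp\rangle$ and $F(\vp)$. For $v\in\R^d$ we set
\[
K_v(\vp)=-\int_\Om v\otimes v:D^2\vp=-\int_{\pa\Om}(v\cdot n)(v\cdot\na\vp)\,dS .
\]

\begin{lemma}\label{key}
Let $u\in V^\alpha$ and $v\in\R^d$. Then
\begin{equation}\label{id}
F(\vp)=\int_\Om(u-v)\otimes(u-v):D^2\vp+K_v(\vp).
\end{equation}
In particular, if $x\in\oO$ and $\vp\in\B(x,r)$, then
\begin{equation}\label{FK}
|F(\vp)-K_{u(x)}(\vp)|\le C[u]_\alpha^2r^{2\alpha},\qquad |K_{u(x)}(\vp)|\le C\|u\|_{C^\alpha}^2r^\alpha .
\end{equation}
If moreover $x\in\pa\Om$ and $r\le r_0$, then in a chart, with $v=u(x)$ and $\phi(y')=\vp(y',\gamma(y'))$,
\begin{equation}\label{chart}
K_v(\vp)=-\int(v'\cdot\na\gamma)(v'\cdot\na\phi)\,dy'+O([u]_\alpha^2r^{2\alpha}).
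\end{equation}
\end{lemma}
\noindent{\bf Proof.} The cross terms in (\ref{id}) are multiples of $\int_\Om u\cdot\na(v\cdot\na\vp)=0$. For (\ref{FK}) we also use that on $\pa\Om\cap B(x,r)$,
\begin{equation}\label{tang}
|u(x)\cdot n(y)|=|(u(x)-u(y))\cdot n(y)|\le[u]_\alpha r^\alpha .
\end{equation}
In a chart $n\,dS=(\na\gamma,-1)\,dy'$. Put $m=v'\cdot\na\gamma-v_d$, which is $O([u]_\alpha r^\alpha)$ by (\ref{tang}). On the boundary $v\cdot\na\vp=v'\cdot\na\phi-m\pa_d\vp$, so
\[
K_v(\vp)=-\int m\,v'\cdot\na\phi\,dy'+\int m^2\pa_d\vp\,dy'.
\]
Since $\int v'\cdot\na\phi\,dy'=0$, this is (\ref{chart}). \qed

\begin{rem}\label{trace}
Every smooth $\phi$ supported in $|y'-x'|<r$ with $|D^3\phi|\le r^{-d-1}$ is the trace of a bounded multiple of an element of $\B(x,Cr)$. It suffices to multiply $\phi$ by a cutoff in $(y_d-x_d)/r$.
\end{rem}

Let $\rho\ge0$ be smooth, radial, of mass one and supported in the unit ball, and let $\rho_r=r^{-d}\rho(\cdot/r)$. Let $\Gamma$ be the fundamental solution of $-\Delta$, and
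\[
\Phi_r=\Gamma-\Gamma*\rho_r,\qquad\Psi_r=\Phi_r-\Phi_{r/2}.
\]
By the mean value property, both functions are supported in $B(0,r)$. The second is smooth, $\Psi_r=r^{2-d}\Psi_1(\cdot/r)$, and $-\Delta\Psi_r=\rho_{r/2}-\rho_r$.

\begin{thm}\label{formula}
Let $u\in V^\alpha$ and let $p$ be its pressure. For all $x\in\Om$ and $r>0$ we have $p(x)=\beta(x,r)+\pi(x,r)+\kappa(x,r)$, where
\begin{align*}
\beta(x,r)&=\int_\Om p(y)\rho_r(y-x)\,dy-\int_{\pa\Om}p(y)\,n\cdot\na\Phi_r(y-x)\,dS,\\
\pi(x,r)&=\int_\Om(u(y)-u(x))\otimes(u(y)-u(x)):D^2\Phi_r(y-x)\,dy,\\
\kappa(x,r)&=-\int_{\pa\Om}(u(x)\cdot n)\;u(x)\cdot\na\Phi_r(y-x)\,dS .
\end{align*}
Moreover $|\pi(x,r)|\le C[u]_\alpha^2r^{2\alpha}$.
\end{thm}
\noindent{\bf Proof.} We use (\ref{weak}) and (\ref{id}) with $v=u(x)$ and the smooth function $\vp=(\Phi_r-\Phi_\epsilon)(\cdot-x)$, $\epsilon<\delta(x)$. Here $-\Delta\vp=(\rho_\epsilon-\rho_r)(\cdot-x)$. Since $|D^2\Phi_t(z)|\le C|z|^{-d}$ for $0<|z|<t$, we may let $\epsilon\to0$, and the bound on $\pi$ follows as well. \qed

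\begin{rem}
The weights in $\beta$ have total mass one, and they are nonnegative if $\Om$ is convex. For $r<\delta(x)$ the boundary integrals vanish, and we have the formula of \cite{C} with a smooth weight.
\end{rem}

\begin{rem}
Let $z\in\Om$, $D=\delta(z)$ and $r\le D/4$. In $B(z,r)$ we have $p=\rho_{D/2}*p+\sum\Psi_t*F$, the sum being over $t=D/2,D/4,\dots$. By (\ref{id}), $|D^k\Psi_t*F|\le C[u]_\alpha^2t^{2\alpha-k}$ there. Hence (\ref{dyadic}) gives
\begin{equation}\label{int}
E(p;z,r)\le C[u]_\alpha^2r^{2\alpha}+C(r/D)^2E(p;z,D).
\end{equation}
If $2\alpha<1$, the same sum gives
\begin{equation}\label{int1}
\osc_{B(z,r)}p\le C[u]_\alpha^2r^{2\alpha}+C(r/D)\osc_{B(z,D)}p .
\end{equation}
\end{rem}

\section{The Neumann problem}
For $q\in H^1(\Om)$ we have $\langle Lq,\vp\rangle=\int_\Om\na q\cdot\na\vp$. We call $h$ \emph{Neumann harmonic} in $B(x,R)$ if $h\in H^1(\Om_{R'}(x))$ for all $R'<R$ and $Lh=0$ in $B(x,R)$. We define $\lambda(\Om)$ as the supremum of the $\lambda\le2$ for which there is $C$ such that
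\begin{equation}\label{decay}
E(h;x,r)\le C(r/R)^\lambda\sup_{\Om_R(x)}|h|
\end{equation}
for all $x\in\pa\Om$, all $0<r\le R\le r_0$ and all such $h$. For $\lambda<1$ one can replace $E$ by the oscillation, by summing the changes of slope over dyadic scales.

We recall some classical facts. After flattening and even reflection, $h$ solves an elliptic equation in divergence form. By De Giorgi's theorem $h$ is continuous up to the boundary, $\lambda(\Om)>0$, and
\begin{equation}\label{dg}
\osc_{\Om_{cR}(x)}h\le CR^{1-d/2}\|\na h\|_{L^2(\Om_R(x))}.
\end{equation}
Given $\lambda<1$, there is $\epsilon_0>0$ such that (\ref{decay}) holds whenever $n$ oscillates by at most $\epsilon_0$ in $B(x,R)$, because the coefficients are then nearly constant. So $\lambda(\Om)\ge1$ in $C^1$ domains. The Schauder estimates for the conormal problem \cite{Lie} give $\lambda(\Om)\ge1+\theta$ in $C^{1,\theta}$ domains, $0<\theta<1$. In the plane $\lambda(\Om)>\frac12$ always, since the harmonic conjugate of $h$ is constant on the boundary and can be compared with $\operatorname{Im}z^{\pi/\vartheta}$ in a sector of angle $\vartheta<2\pi$. In a polygon with largest angle $\vartheta$, $\lambda(\Om)=\min\{2,\pi/\vartheta\}$.

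The next lemma is a form of the Rellich estimate. We prove it by the translation method of Savar\'e \cite{Sa}.

\begin{lemma}\label{layer}
Let $x\in\pa\Om$, $2R\le r_0$, and let $h$ be Neumann harmonic in $B(x,2R)$. Then for $t>0$,
\[
\int_{\Om_R(x)\cap\{\delta<t\}}|\na h|^2\le C\frac tR\int_{\Om_{2R}(x)}|\na h|^2 .
\]
\end{lemma}
\noindent{\bf Proof.} We may assume $t\le cR$. Let $\eta\ge0$ be a cutoff supported in $B(x,7R/4)$ and equal to one on $B(x,3R/2)$. For $C_1$ large, the diffeomorphism $X(y)=y+C_1t\eta(y)e_d$ maps $U=\Om_{7R/4}(x)$ into itself, and $X(U)$ misses $\Om_R(x)\cap\{\delta<t\}$. Since $h\circ X-h$ is an admissible variation and $|DX-I|\le Ct/R$,
\[
\int_U|\na h|^2\le\int_U|\na(h\circ X)|^2\le\Big(1+C\frac tR\Big)\int_{X(U)}|\na h|^2 .
\]
We subtract $\int_{X(U)}|\na h|^2$ from both sides. \qed

\begin{lemma}\label{uniq}
Let $q\in C(\oO)$. If $Lq=Lw$ with $w\in H^1(\Om)$, then $q-w$ is constant. If $Lq=0$ in $B(x,R)$, then $q$ is Neumann harmonic there.
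\end{lemma}
\noindent{\bf Proof.} Let $f\in C_c^\infty(\Om)$ have mean zero and let $\vp\in H^1(\Om)$ solve $L\vp=f$. The functions
\[
\vp^t=\sum_j\chi_j\,(\rho_{ct}*\vp)(\cdot+t\nu_j)
\]
are smooth near $\oO$. As $t\to0$, $\vp^t\to\vp$ in $H^1(\Om)$ and $\Delta\vp^t\to-f$ in $L^2(\Om)$. By Lemma \ref{layer} and the boundedness of $\vp$,
\[
\int_{\pa\Om}|\na\vp^t|^2dS\le\frac Ct\int_{\Om\cap\{\delta<2t\}}(|\na\vp|^2+\vp^2)
\]
is bounded. For smooth $\zeta$, $\int_{\pa\Om}\zeta\pa_n\vp^t=\int_\Om(\na\zeta\cdot\na\vp^t+\zeta\Delta\vp^t)\to0$. So $\pa_n\vp^t\to0$ weakly in $L^2(\pa\Om)$, and
\[
0=\langle L(q-w),\vp^t\rangle\to\int_\Om(q-w)f .
\]
This proves the first statement. For the second, let $\eta\in C_c^\infty(B(x,R))$. Since $\langle Lq,\eta\vp\rangle=0$ for smooth $\vp$,
\begin{equation}\label{comm}
\langle L(\eta q),\vp\rangle=\int_\Om q\,(2\na\eta\cdot\na\vp+\vp\Delta\eta)-\int_{\pa\Om}q\,\vp\,\pa_n\eta\,dS .
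\end{equation}
This functional is bounded on $H^1(\Om)$ and vanishes on constants. It therefore equals $Lw$ for some $w\in H^1(\Om)$, and $\eta q\in H^1(\Om)$ by the first statement. \qed

\begin{rem}
Let $h$ be Neumann harmonic in $B(x,2\tau)$, with $x\in\pa\Om$ and $2\tau\le r_0$. Let $\eta_\tau$ be a cutoff supported in this ball and equal to one on $B(x,\tau)$. The support of $\na\eta_\tau$ in $\Om$ lies in a set $A_\tau\subset\Om\cap\{c\tau<|y-x|<C\tau\}$ which becomes a half annulus after flattening. We subtract from $\vp$ its mean on $A_\tau$ in (\ref{comm}), and use the Poincar\'e and trace inequalities in $W^{1,1}(A_\tau)$. This gives
\begin{equation}\label{ann}
\Big|\int_\Om\na(\eta_\tau h)\cdot\na\vp\Big|\le\frac C\tau\sup_{\Om_{2\tau}(x)}|h|\int_{A_\tau}|\na\vp|,\qquad\vp\in H^1(\Om).
\end{equation}
In convex domains, Geng and Shen \cite{GS} proved that $\|\na w\|_{L^k}\le C\|Lw\|_{(W^{1,k'})^*}$ for all $1<k<\infty$. With (\ref{ann}) and Morrey's inequality, this gives (\ref{decay}) for $\lambda=1-d/k$. So $\lambda(\Om)\ge1$ in convex domains.
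\end{rem}

For $x\in\Om$ and a unit vector $e$, let $\vp_{x,e}\in H^1(\Om)$ have mean zero on $\pa\Om$ and solve
\begin{equation}\label{dip}
\int_\Om\na\vp_{x,e}\cdot\na\zeta=\int_\Om\rho_{\delta(x)/4}(y-x)\,e\cdot\na\zeta(y)\,dy,\qquad\zeta\in H^1(\Om).
\end{equation}
If $\zeta$ is harmonic in $B(x,\delta(x)/4)$, the right side equals $e\cdot\na\zeta(x)$.

\begin{lemma}\label{dipole}
If $0<s<\min\{1,\lambda(\Om)\}$, then
\begin{equation}\label{star}
\int_\Om\delta^{s-1}|\na\vp_{x,e}|\le C\delta(x)^{s-1}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.} Let $\vp=\vp_{x,e}$ and $r=\delta(x)$, let $\bar x$ be a boundary point nearest to $x$, and fix $s<\lambda<\min\{1,\lambda(\Om)\}$. We claim that for $R\ge r$,
\begin{equation}\label{tail}
\|\na\vp\|_{L^2(\Om\setminus B(\bar x,R))}\le C(r/R)^{\lambda-1}R^{-d/2}.
\end{equation}
For $R\le Cr$ this follows from the energy bound $\|\na\vp\|_{L^2}\le Cr^{-d/2}$. Since $\Om$ is bounded, it remains to treat $Cr\le R\le r_0$. Let $f$ be a vector field vanishing in $B(\bar x,R)$ with $\|f\|_{L^2}=1$, and let $w$ solve $\int\na w\cdot\na\zeta=\int f\cdot\na\zeta$ for all $\zeta\in H^1(\Om)$. Then $w$ is Neumann harmonic in $B(\bar x,R)$ and $\|\na w\|_{L^2}\le1$. By (\ref{dip}), (\ref{decay}) and (\ref{dg}),
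\[
\Big|\int f\cdot\na\vp\Big|=|e\cdot\na w(x)|\le\frac Cr\osc_{\Om_{2r}(\bar x)}w\le\frac Cr\Big(\frac rR\Big)^\lambda R^{1-d/2}.
\]
This proves (\ref{tail}).

We split $\Om$ into $U_{4r}=\Om_{4r}(\bar x)$ and the sets $U_R=\Om_R(\bar x)\setminus B(\bar x,R/2)$, $R=8r,16r,\dots$. We apply Lemma \ref{layer} on boundedly many boundary balls of radius $cR$, and use (\ref{tail}), or the energy bound if $R=4r$. We get
\[
\int_{U_R\cap\{\delta<t\}}|\na\vp|^2\le C\frac tR\Big(\frac rR\Big)^{2\lambda-2}R^{-d}.
\]
The domain of integration has measure at most $CtR^{d-1}$, so the integral of $|\na\vp|$ over it is at most $C(t/R)(r/R)^{\lambda-1}$. Summing over dyadic $t\le R$ gives
\[
\int_{U_R}\delta^{s-1}|\na\vp|\le Cr^{s-1}(r/R)^{\lambda-s},
\]
which is summable in $R$. \qed

Results of the following type, for small $s$ or for $C^1$ domains, belong to the layer potential theory of \cite{FMM,M}. We need the whole range determined by $\lambda(\Om)$.

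\begin{prop}\label{lin}
Let $0<s<\min\{1,\lambda(\Om)\}$. Let $T$ be supported in $\oO$, with $T(1)=0$ and $A=N_s(T)<\infty$. Then $Lq=T$ has a solution with $\|q\|_{C^s(\oO)}\le CA$.
\end{prop}
\noindent{\bf Proof.} Consider the Newtonian potential
\[
P=\Gamma*T=\Gamma*\rho_1*T+\sum_{t=1,\frac12,\dots}\Psi_t*T .
\]
Since $|\Psi_t*T|+t|\na\Psi_t*T|\le CAt^s$, we have $\|P\|_{C^s}\le CA$ on a large ball. Outside $\oO$ the function $P$ is harmonic, so $|\na P|\le CA\delta^{s-1}$ there. For small $t>0$ we define on $\pa\Om$
\[
g_t=-\sum_{j\ge1}\chi_j\,n\cdot\na P(\cdot-t\nu_j).
\]
If $\phi_j$ is an $H^1$ function supported in the $j$-th chart with trace $\chi_j\vp$, the divergence theorem gives
\[
\int_{\pa\Om}g_t\vp\,dS=\sum_{j\ge1}\int_{\R^d\setminus\oO}\na P(y-t\nu_j)\cdot\na\phi_j\,dy .
\]
We use this in two ways. First, for $\vp\in C_c^\infty(\R^d)$ we take $\phi_j=\chi_j\vp$. By dominated convergence and $-\Delta P=T$,
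\begin{equation}\label{glim}
\lim_{t\to0}\int_{\pa\Om}g_t\vp\,dS=\int_{\R^d\setminus\oO}\na P\cdot\na\vp=T(\vp)-\langle LP,\vp\rangle .
\end{equation}
In particular the mean $\bar g_t$ of $g_t$ tends to zero.

Second, for $\vp\in H^1(\Om)$ with mean zero on $\pa\Om$, we let $\phi_j$ be the reflection of $\chi_j\vp$ by $y_d\mapsto2\gamma(y')-y_d$. Then
\[
\Big|\int_{\pa\Om}g_t\vp\,dS\Big|\le CA\int_\Om\delta^{s-1}(|\na\vp|+|\vp|)\le CA\int_\Om\delta^{s-1}|\na\vp| .
\]
The last step uses $\int\delta^{s-1}|\vp|\le C\|\vp\|_{W^{1,1}}$, obtained on vertical segments, and Poincar\'e's inequality.

Let $h_t\in H^1(\Om)$ have mean zero and solve $Lh_t=(g_t-\bar g_t)\,dS$. It is harmonic, and $e\cdot\na h_t(x)=\int_{\pa\Om}g_t\vp_{x,e}\,dS$. Lemma \ref{dipole} gives $|\na h_t|\le CA\delta^{s-1}$, so $\|h_t\|_{C^s}\le CA$. A subsequence converges uniformly to a function $h$, and $L(P+h)=T$ by (\ref{glim}). \qed

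\begin{lemma}\label{local}
Let $0<\sigma<\min\{1,\lambda(\Om)\}$, $x\in\pa\Om$, $R\le r_0$ and $q\in C(\oO)$. Suppose that
\[
|\langle Lq,\vp\rangle|\le\omega\,(\ell/R)^\sigma\quad\text{for }\vp\in\B(z,\ell),\ \ell\le2R,\ |z-x|\le4R .
\]
Then there is $h_R$, Neumann harmonic in $B(x,R)$, with $|q-h_R|\le C\omega$ in $\Om_R(x)$.
\end{lemma}
\noindent{\bf Proof.} Let $\theta=\rho_{cR}(\cdot-x-\frac32Re_d)$, which is supported in $\Om\setminus B(x,R)$. Put
\[
T=\eta_RLq-\langle Lq,\eta_R\rangle\theta .
\]
Then $T(1)=0$, $T=Lq$ in $B(x,R)$, and $|\langle Lq,\eta_R\rangle|\le C\omega R^{d-2}$. If $\vp\in\B(z,\ell)$, then $\eta_R\vp$ is a bounded multiple of an element of $\B(z,\ell)$ for $\ell\le2R$, and of $\B(x,2R)$ otherwise. Also $R^{d-2}|\int\theta\vp|\le C\min\{1,\ell/R\}^2$. Thus $N_\sigma(T)\le C\omega R^{-\sigma}$. Proposition \ref{lin} gives $w$ with $Lw=T$, $w(x)=0$ and $[w]_\sigma\le C\omega R^{-\sigma}$. By Lemma \ref{uniq} we can take $h_R=q-w$. \qed

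Suppose that the lemma applies with $\omega=\omega(R)$ for $R=r,2r,\dots,R_*$, and that (\ref{decay}) holds at $x$ for $R\le R_*$ with some $\lambda<1$. Applying (\ref{decay}) to each term of
\begin{equation}\label{tele}
h_r=h_{R_*}+\sum_{r<R\le R_*}(h_{R/2}-h_R),
\end{equation}
we obtain
\begin{equation}\label{sum}
\osc_{\Om_r(x)}q\le C\sum_{r\le R\le R_*}\Big(\frac rR\Big)^\lambda\omega(R)+C\Big(\frac r{R_*}\Big)^\lambda\osc_{\Om_{R_*}(x)}q .
\end{equation}

\section{Bounds for the pressure}
We say that $u$ satisfies $(G_s)$ with constant $A$ if there are vectors $a(x,r)$, for $x\in\pa\Om$ and $0<r\le r_0$, such that $|a(x,r_0)|\le A$ and
\begin{gather}
\Big|K_{u(x)}(\vp)-\int_{\pa\Om}(a(x,r)\cdot n)\,\vp\,dS\Big|\le Ar^s\quad\text{for }\vp\in\B(x,r),\label{G1}\\
|a(x,r)-a(\tilde x,\tilde r)|\le Ar^{s-1}\quad\text{for }|x-\tilde x|\le r,\ \ r/2\le\tilde r\le r.\label{G2}
\end{gather}
This condition involves only the boundary values of $u$. If $s<1$, then (\ref{G2}) gives $|a(x,r)|\le CAr^{s-1}$, so we can take $a=0$. The condition then simply reads $|K_{u(x)}(\vp)|\le CAr^s$.

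\begin{thm}\label{main}
Every $u\in V^\alpha$ has exactly one pressure $p$. Let $0<s\le2\alpha$.

(i) If $p\in\Lambda^s(\oO)$, then $u$ satisfies $(G_s)$ with $A\le C(\|p\|_{\Lambda^s}+\|u\|_{C^\alpha}^2)$.

(ii) If $u$ satisfies $(G_s)$ and $s<\lambda(\Om)$, then $\|p\|_{\Lambda^s}\le C(A+\|u\|_{C^\alpha}^2)$.

The condition $(G_s)$ always holds for $s\le\alpha$.
\end{thm}
\noindent{\bf Proof.} By (\ref{FK}), $(G_\alpha)$ holds and $N_\alpha(F)\le C\|u\|_{C^\alpha}^2$. Proposition \ref{lin} with a small exponent gives a pressure with $\|p\|_{L^\infty}\le C\|u\|_{C^\alpha}^2$. It is unique by Lemma \ref{uniq}.

For (i), let $l$ be a best affine approximation of $p$ on $\Om_r(x)$, and $a(x,r)=\na l$. The left side of (\ref{G1}) is at most
\[
|\langle L(p-l),\vp\rangle|+|F(\vp)-K_{u(x)}(\vp)|\le CE(p;x,r)+C[u]_\alpha^2r^{2\alpha}.
\]
Each $\Om_r(x)$ contains a ball of radius $cr$, so the slope of an affine function is at most $C/r$ times its supremum there. This bounds $a(x,r_0)$. Comparing both approximations in (\ref{G2}) with the one on $\Om_{2r}(x)$ gives (\ref{G2}).

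For (ii), put $M=A+\|u\|_{C^\alpha}^2$. If $s<1$, then $N_s(F)\le CM$ by (\ref{FK}), and Proposition \ref{lin} concludes the proof.

Let $1\le s<\lambda<\lambda(\Om)$, $x\in\pa\Om$ and $R\le r_0/8$. We apply Lemma \ref{local} with $\sigma=\frac12$ to
\[
q_R(y)=p(y)-a(x,R)\cdot(y-x),\qquad Lq_R=F-(a(x,R)\cdot n)\,dS .
\]
Let $\vp\in\B(z,\ell)$ be as in that lemma. If $B(z,\ell)$ misses $\pa\Om$, then $|\langle Lq_R,\vp\rangle|\le CM\ell^{2\alpha}$. Otherwise it contains a boundary point $\tilde x$. Using (\ref{G2}) repeatedly, to pass from $(\tilde x,2\ell)$ to $(\tilde x,8R)$, then to $(x,8R)$ and to $(x,R)$, we get
\[
|a(\tilde x,2\ell)-a(x,R)|\le CAR^{s-1}\log(8R/\ell).
\]
So (\ref{FK}) and (\ref{G1}), applied in $B(\tilde x,2\ell)$, give
\[
|\langle Lq_R,\vp\rangle|\le CM\big(\ell^s+\ell R^{s-1}\log(8R/\ell)\big)\le CMR^s(\ell/R)^{1/2}.
\]
We obtain Neumann harmonic functions $h_R$ with $|q_R-h_R|\le CMR^s$ in $\Om_R(x)$. By (\ref{G2}), $|h_{R/2}-h_R|\le CMR^s$ in $\Om_{R/2}(x)$. For $R_*=r_0/8$ we have $|h_{R_*}|\le CM$. Hence (\ref{tele}) and (\ref{decay}) give, for $r=2^{-k}R_*$,
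\[
E(p;x,r)\le CMr^s+E(h_r;x,r)\le CM\sum_{r\le R\le R_*}(r/R)^\lambda R^s\le CMr^s .
\]
This is the required bound at boundary points. At $z\in\Om$ it follows by inclusion in a boundary ball if $r\ge\delta(z)/4$, and then from (\ref{int}) for smaller $r$. \qed

\section{Applications}
\begin{thm}\label{sharp}
Let $0<\alpha<1$ and $0<s\le2\alpha$. If $\pa\Om\in\Lambda^{1+s}$, then
\[
\|p\|_{\Lambda^s(\oO)}\le C\|u\|_{C^\alpha}^2\qquad\text{for all }u\in V^\alpha .
\]
Conversely, if $\pa\Om\in C^{1,\alpha}$ and $p\in\Lambda^s(\oO)$ for all $u\in V^\alpha$, then $\pa\Om\in\Lambda^{1+s}$.
\end{thm}
\noindent{\bf Proof.} If $\pa\Om\in\Lambda^{1+s}$, then $\lambda(\Om)\ge\min\{1+s,2\}>s$, and we only need to check $(G_s)$. Let $\|u\|_{C^\alpha}\le1$. In a chart,
\[
\na\gamma(y')=b+H(y'-x')+O(r^s)\qquad\text{for }|y'-x'|<r,
\]
with a vector $b$ and a matrix $H=H(x,r)$. For $s<1$ we take $H=0$. For $s\ge1$, comparing approximations as before, $H$ obeys (\ref{G2}) and $|H|\le C\log(2/r)$. By (\ref{chart}), with $v=u(x)$,
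\[
K_v(\vp)=(v'\cdot Hv')\int\phi\,dy'+O(r^s).
\]
This is (\ref{G1}) with $a=-(v'\cdot Hv')e_d$. We add these vectors over the charts with the weights $\chi_j(x)$. The variation of $v$ and of the weights contributes at most $Cr^\alpha\log(2/r)$ to (\ref{G2}), which is admissible because $s-1<\alpha$.

For the converse, fix a boundary point and a cutoff $\eta$, supported in its chart and equal to one near the point. Put $\psi=\eta(y)(y_d-\gamma(y'))$, and
\[
u^i=(\pa_d\psi)e_i-(\pa_i\psi)e_d,\qquad i=1,\dots,d-1 .
\]
These fields are in $V^\alpha$, because $\psi\in C^{1,\alpha}$ vanishes on $\pa\Om$. Near the point, $u^i=e_i+(\pa_i\gamma)e_d$. By Theorem \ref{main} each $u^i$ satisfies $(G_s)$, and (\ref{G2}) gives $|a(x,r)|\le C(r^{s-1}+\log(2/r))$.

Let $x$ be a nearby boundary point and let $\phi$ be as in Remark \ref{trace}, with $\int\phi=0$. The term containing $a$ in (\ref{G1}) equals $\int a'\cdot(\na\gamma(y')-\na\gamma(x'))\phi\,dy'$, which is $O(|a|r^{1+\alpha})=O(r^s)$. By (\ref{chart}), $|\int\pa_i\gamma\,\pa_i\phi|\le Cr^s$. Summing over $i$,
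\[
|\langle\Delta\gamma,\phi\rangle|\le Cr^s .
\]
Now we use the functions $\rho_t,\Psi_t$ of dimension $d-1$, and set $\gamma_t=\rho_t*\gamma$. Then $\gamma_{t/2}-\gamma_t=-\Psi_t*\Delta\gamma$. The derivatives of $\Psi_t$ have mean zero, so locally
\[
|D^k(\gamma_{t/2}-\gamma_t)|\le Ct^{1+s-k},\qquad k=1,2,3 .
\]
By (\ref{dyadic}), $\na\gamma\in\Lambda^s$ near the point. \qed

In particular, in $C^{1,\theta}$ domains, $0\le\theta<1$, the pressure is H\"older continuous with exponent $\min\{2\alpha,\max\{\alpha,\theta\}\}$. The next proposition explains why the converse needs a hypothesis like $\pa\Om\in C^{1,\alpha}$.

\begin{prop}\label{geo}
Let $u\in V^\alpha$.

(i) If $n$ takes finitely many values, as in a polyhedron, then $(G_{2\alpha})$ holds with $a=0$ and $A=C[u]_\alpha^2$.

(ii) Let $d=2$, $s\le2\alpha$ and $s<1$. Then $(G_s)$ is equivalent to
\begin{equation}\label{wedge}
|u(x)\wedge u(y)|\le A'|x-y|^s\qquad\text{for }x,y\in\pa\Om .
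\end{equation}
Each of $A,A'$ can be bounded by $C$ times the sum of the other and $\|u\|_{C^\alpha}^2$.
\end{prop}
\noindent{\bf Proof.} (i) Let $S$ be the set of values taken by $n$ on subsets of positive measure of $\pa\Om\cap B(x,r)$, and let $v$ be the projection of $u(x)$ on $S^\perp$. There are finitely many possible sets $S$, so (\ref{tang}) gives $|u(x)-v|\le C[u]_\alpha r^\alpha$. For $\vp\in\B(x,r)$ we have $K_v(\vp)=0$, and $|F(\vp)|\le C[u]_\alpha^2r^{2\alpha}$ by (\ref{id}). We conclude with (\ref{FK}).

(ii) Almost everywhere, $|u(y)|\,|u(x)\cdot n(y)|=|u(x)\wedge u(y)|$. So (\ref{wedge}) and (\ref{tang}) give $|u(x)|\,|u(x)\cdot n(y)|\le A'r^s+[u]_\alpha^2r^{2\alpha}$ in $B(x,r)$, which implies $(G_s)$.

Conversely, assume $(G_s)$ and put $M=A+\|u\|_{C^\alpha}^2$. By (\ref{chart}), $u_1(x)^2|\int\gamma'\phi'|\le CMt^s$ for $\phi$ as in Remark \ref{trace} at scale $t$. Let $x_1,y_1$ be Lebesgue points of $\gamma'$, and $r=|x-y|$. Taking for $\phi'$ differences of mollifiers, and summing over dyadic $t\le r$, we get
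\[
u_1(x)^2\big(|\gamma'(x_1)-\gamma_r'(x_1)|+|\gamma_r'(x_1)-\gamma_r'(y_1)|\big)\le CMr^s ,
\]
and the same with $x,y$ exchanged. Say $|u_1(x)|\le|u_1(y)|$, and let $J=|\gamma'(x_1)-\gamma'(y_1)|$. Then $u_1(x)^2J\le CMr^s$. Almost everywhere $u=u_1(1,\gamma')$, so $|u_1(x)|J\le C[u]_\alpha r^\alpha$ by (\ref{tang}). Therefore
\[
|u(x)\wedge u(y)|=|u_1(x)u_1(y)|J\le u_1(x)^2J+[u]_\alpha r^\alpha|u_1(x)|J\le CMr^s .
\]
This extends to all $x,y$ by continuity. \qed

\begin{thm}\label{noslip}
Let $0<\alpha<\frac12$. Then $p\in C^{2\alpha}(\oO)$ for all $u\in V^\alpha$ vanishing on $\pa\Om$ if and only if $2\alpha<\lambda(\Om)$. Consequently, the regularity doubles for all $u\in V^\alpha$ if and only if $2\alpha<\lambda(\Om)$ and all of them satisfy $(G_{2\alpha})$. In a Lipschitz polyhedron the first of these conditions suffices.
\end{thm}
\noindent{\bf Proof.} Let $s=2\alpha$. If $u=0$ on $\pa\Om$, then $(G_s)$ is trivial. By Theorem \ref{main} and Proposition \ref{geo}, it only remains to show that doubling for such $u$ implies $s<\lambda(\Om)$. The polarized map $u\mapsto p$ is bilinear and continuous into $C(\oO)$. The closed graph and uniform boundedness theorems therefore give $[p]_s\le C\|u\|_{C^\alpha}^2$ for these $u$.

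We first prove (\ref{star}). Let $\vp=\vp_{x,e}$ and $r=\delta(x)$. If $u\in C_c^\infty(\Om)^d$ is divergence-free, then $p\in H^1(\Om)$ by Lemma \ref{uniq}, and (\ref{dip}) gives
\begin{equation}\label{test}
\int_\Om u\otimes u:D^2\vp=\int_\Om\na p\cdot\na\vp\le Cr^{s-1}\|u\|_{C^\alpha}^2 .
\end{equation}
We cut $\Om\setminus B(x,r/2)$ into its intersections $Q$ with Whitney cubes. Let $z_Q$ maximize $|D^2\vp|$ on $\overline Q$, and let $\ell_Q=\delta(z_Q)/10$. The function $\vp$ is harmonic in the balls $B(z_Q,\ell_Q)$, and these split into boundedly many families of disjoint balls. For finitely many balls of one family we take
\[
u=\sum_Q\ell_Q^\alpha\,W_Q\Big(\frac{y-z_Q}{\ell_Q}\Big),
\]
where $W_Q$ is given by Lemma \ref{eddy} for the function $\vp(z_Q+\ell_Q\,\cdot)$. Then $\|u\|_{C^\alpha}\le C$, and (\ref{test}) gives $\sum\ell_Q^{s+d}|D^2\vp(z_Q)|\le Cr^{s-1}$. In $B(x,r/2)$ we have $|D^2\vp|\le Cr^{-d-1}$ by interior estimates. Altogether,
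\[
\int_\Om\delta^s|D^2\vp|\le Cr^{s-1}.
\]
We use Hardy's inequality $\int_0^1t^{s-1}|f(t)-f(1)|dt\le s^{-1}\int_0^1t^s|f'|dt$ on vertical segments, and Poincar\'e's inequality in a connected interior subdomain. They give a vector $b$ with $\int\delta^{s-1}|\na\vp-b|\le Cr^{s-1}$. Linear functions $\zeta$ in (\ref{dip}) show that $\int_\Om\na\vp=e$, so $|b|\le Cr^{s-1}$. This proves (\ref{star}).

Next we show that (\ref{star}) improves itself, as in Datko's theorem on exponential stability. Let $h$ be bounded and Neumann harmonic in $B(x_0,R)$, with $x_0\in\pa\Om$, $R\le r_0$ and $h(x_0)=0$. Put $H(t)=t^{-s}\osc_{\Om_t(x_0)}h$. Let $2\tau\le R$ and $x\in\Om_{\tau/2}(x_0)$. Since $\delta\le C\tau$ on $A_\tau$, (\ref{dip}) and (\ref{ann}) give
\begin{equation}\label{datko}
|e\cdot\na h(x)|\le CH(2\tau)\int_{A_\tau}\delta^{s-1}|\na\vp_{x,e}| .
\end{equation}
Taking $\tau=R/2$ and using (\ref{star}) and (\ref{path}), we get $H(t)\le CH(R)$ for all $t\le R$. Now we add (\ref{datko}) over $\tau=R/2,\dots,R/2^N$. The sets $A_\tau$ have bounded overlap, so
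\[
|\na h|\le CN^{-1}H(R)\,\delta^{s-1}\qquad\text{in }\Om_{2^{-N-1}R}(x_0).
\]
For a fixed large $N$, (\ref{path}) gives $H(c2^{-N}R)\le\frac12H(R)$. Iteration yields (\ref{decay}) with some $\lambda>s$. \qed

\section{Euler flows}
By an Euler flow we mean $u\in L^\infty(0,T_*;V^\alpha)$ such that
\[
\pa_tu+\dv(u\otimes u)+\na\Pi=0\qquad\text{in }\Om\times(0,T_*)
\]
for some distribution $\Pi$. We denote by $p(t)$ the pressure of $u(t)$ defined by (\ref{weak}). The next theorem makes no assumption on $\lambda(\Om)$.

\begin{thm}\label{euler}
Let $u$ be an Euler flow. Then $\na\Pi=\na p$, and the following hold.

(i) $p\in L^\infty(0,T_*;C^\alpha(\oO))$.

(ii) If $d=2$ and $\alpha<\frac12$, then $p\in L^\infty(0,T_*;C^{2\alpha}(\oO))$ if and only if (\ref{wedge}) holds with $s=2\alpha$, uniformly in time.
\end{thm}
\noindent{\bf Proof.} Rescaling time and velocity, we assume $\|u(t)\|_{C^\alpha}\le1$. Constants may now depend on $T_*$, and in (ii) on $A'$. We fix $0<\sigma<\min\{\alpha,\lambda(\Om)\}$, small in terms of $\alpha$. By Theorem \ref{main}, $p$ is bounded in $C^\sigma$.

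For $\theta\in C_c^\infty(0,T_*)$ put $q=\int\theta\Pi\,dt$, $S=\int\theta\,u\otimes u\,dt$ and $w=\int\theta'u\,dt$. Then $\dv(S+qI)=w$, so $q\in C^\alpha(\oO)$ by Lemma \ref{necas}. We apply the divergence theorem to $(S+qI)\na\vp$. Since $Sn=0$ and $w\in V^\alpha$, we get $Lq=\int\theta F\,dt$. By Lemma \ref{uniq}, $q-\int\theta p\,dt$ is constant. Thus $\na\Pi=\na p$. The equation now shows that $u$, and hence $p$, is continuous in time with values in $C^\sigma(\oO)$.

Let $s=\alpha$ in (i) and $s=2\alpha$ in (ii). For $\epsilon>0$ the number
\[
M=1+\sup\{r^{-s}\osc_{\Om_r(x)}p(t):\ x\in\oO,\ r\ge\epsilon,\ 0<t<T_*\}
\]
is finite. We have to bound it independently of $\epsilon$. In a chart we write $f_\mu=(\rho_{c\mu}*f)(\cdot+\mu e_d)$; far from the boundary we omit the shift. As in \cite{CET}, the commutator $(u\otimes u)_\mu-u_\mu\otimes u_\mu$ is $O(\mu^{2\alpha})$ and its gradient is $O(\mu^{2\alpha-1})$. So for $\epsilon\le\mu\le r_0$,
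\begin{equation}\label{D1}
|\pa_tu_\mu+u_\mu\cdot\na u_\mu|\le CM\mu^{s-1},\quad|\na u_\mu|\le C\mu^{\alpha-1},\quad|u-u_\mu|\le C\mu^\alpha .
\end{equation}
Let $\bar p$ be the average of $p$ over a time interval $I=[t_0,t_0+\tau]$. Lemma \ref{necas} gives
\begin{equation}\label{D2}
\osc_{\Om_r(x)}\bar p\le Cr^\alpha\sup_{\Om_{Cr}(x)\times I}|u|+C\frac r\tau\sup_{\Om_{Cr}(x)}|u(t_0+\tau)-u(t_0)| .
\end{equation}
Below, $k\ge1$ is a large parameter. Radii $r\ge c_k$ contribute at most $C_k$ to $M$, so we only consider $\epsilon\le r\le c_k$, with $c_k$ small.

\smallskip
\emph{Proof of (i).} Take $\tau=kr/M$. By (\ref{D1}) with $\mu=kr$, we have $|u(t)-u(t')|\le C(kr)^\alpha$ in $\oO$ for $t,t'\in I$. By interpolation, $\|u(t)-u(t')\|_{C^\sigma}\le C(kr)^{\alpha-\sigma}$. Polarizing the bound $\|p\|_{C^\sigma}\le C\|u\|_{C^\sigma}^2$, we get $[p(t)-\bar p]_\sigma\le C(kr)^{\alpha-\sigma}$. Together with (\ref{D2}), this gives
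\[
r^{-\alpha}\osc_{\Om_r(x)}p(t)\le C_k+Ck^{\alpha-1}M .
\]
Choosing $k$ with $Ck^{\alpha-1}\le\frac12$ bounds $M$.

\smallskip
\emph{Proof of (ii).} Necessity follows from Theorem \ref{main} and Proposition \ref{geo}. Assume (\ref{wedge}), so that $N_s(F(t))\le C$. Fix $\lambda_1\in(s,1)$ and the corresponding $\epsilon_0$ of Section 3. For $x\in\pa\Om$, we call $(x,r)$ \emph{flat} if the essential oscillation of $n$ in $B(x,r)$ is at most $\epsilon_0$.

Suppose first that $(x,r)$ is not flat. Then (\ref{tang}) holds for two uniformly transversal normals. Since $d=2$, it follows that $|u(x,t)|\le Cr^\alpha$. Hence $|u|\le CR^\alpha$ in $\Om_R(x)$, for all $R\ge r$ and all times. Take $\tau=kr^{1-\alpha}/M$. By (\ref{D2}),
\begin{equation}\label{avg}
\osc_{\Om_r(x)}\bar p\le C(1+M/k)\,r^s .
\end{equation}

To compare $p(t)$ with $\bar p$ we need time regularity of $F$; compare \cite{I,CD} for the periodic case. Let $r\le R\le1$ and $\mu=r^{1-\alpha}R^\alpha\ge\epsilon$. Let $\vp\in\B(z,\ell)$ with $\ell\le\min\{2R,r_0\}$, and suppose that $|u|\le CR^\alpha$ in $\Om_\ell(z)$ at all times. We claim that
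\begin{equation}\label{time}
|F(t)(\vp)-F(t')(\vp)|\le Ck\min\{\ell,\mu\}^{s},\qquad t,t'\in I .
\end{equation}
For $\ell\le\mu$ this follows from $N_s(F)\le C$. Let $\ell>\mu$. Pick $\tilde z\in\Om_\ell(z)$, and set $v(t)=u_\ell(\tilde z,t)$ and $w=u-v$. Then $|w|\le C\ell^\alpha$ in $\Om_{3\ell}(z)$, and $|\dot v|\le CMR^\alpha\ell^{\alpha-1}$ by (\ref{D1}). We use (\ref{id}). As $v\cdot n=-w\cdot n$ on the boundary,
\[
\Big|\frac d{dt}K_v(\vp)\Big|=2\Big|\int_{\pa\Om}(v\cdot n)(\dot v\cdot\na\vp)\,dS\Big|\le CMR^\alpha\ell^{s-1}.
\]
In the other term of (\ref{id}) we can replace $w$ by $w_\mu$ with an error $C\mu^s$. Indeed, $|(w\otimes w)_\mu-w_\mu\otimes w_\mu|\le C\mu^s$. Also, a translation by at most $2\mu$ changes $1_\Om D^2\vp$ by at most $C\mu/\ell$ in $L^1$, so
\[
\Big|\int_\Om\big((w\otimes w)_\mu-w\otimes w\big):D^2\vp\Big|\le C\ell^s\mu/\ell\le C\mu^s .
\]
By (\ref{D1}), $\pa_tw_\mu=-u_\mu\cdot\na w_\mu-\dot v+O(M\mu^{s-1})$. Integrating the transport term by parts, boundary term included, we find
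\[
\Big|\frac d{dt}\int_\Om w_\mu\otimes w_\mu:D^2\vp\Big|\le CR^\alpha\ell^{s-1}+C\ell^\alpha(|\dot v|+M\mu^{s-1})\le CMR^\alpha\mu^{s-1}.
\]
Since $\tau MR^\alpha=k\mu$, the claim follows.

By (\ref{time}), Lemma \ref{local} applies at $x$ to $q=p(t)-p(t')$, for $r\le R\le r_0/2$, with
\[
\omega(R)=Ck\mu^{s-\sigma}R^\sigma=Ckr^s(R/r)^{\alpha(s-\sigma)+\sigma}.
\]
With $R=1$, (\ref{time}) applies to every ball of radius at most $r_0$, so $\osc_\Om q\le C\omega(1)$ by Proposition \ref{lin}. Now $\alpha s<\frac12$, so for small $\sigma$ we have $\alpha(s-\sigma)+\sigma<\frac12$. In the plane we may use (\ref{sum}) with $\lambda=\frac12$, and it gives $\osc_{\Om_r(x)}q\le Ckr^s$. Averaging in $t'$ and using (\ref{avg}), we arrive at
\begin{equation}\label{fin}
\osc_{\Om_r(x)}p(t)\le(C_k+CM/k)\,r^s .
\end{equation}

Suppose now that $(x,r)$ is flat. Let $R_*$ be the largest radius $2^jr\le r_0/2$ for which $(x,R_*)$ is flat. Then (\ref{fin}) holds at radius $2R_*$, because either that pair is not flat or $R_*>r_0/4$. We apply (\ref{sum}) to $p(t)$, with $\omega(R)=CR^s$ and $\lambda=\lambda_1>s$. This gives (\ref{fin}) at $(x,r)$, with larger constants.

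Finally, (\ref{int1}) extends (\ref{fin}) to interior centers. So $M\le C_k+CM/k$, and we choose $k$ large. \qed

\begin{rem}
Condition (\ref{wedge}) holds with $s=2\alpha<1$ if $u$ vanishes on the boundary. It also holds for every $u\in V^\alpha$ in a Lipschitz curvilinear polygon with $C^{1,2\alpha}$ sides, because $u$ vanishes at the corners.
\end{rem}

\begin{rem}
Steady flows already exhibit the obstruction in Theorem \ref{sharp}; compare \cite[Example 5.3]{BLTZ}. In a planar $C^{1,\alpha}$ domain, let $-\Delta\psi=1$ with $\psi=0$ on $\pa\Om$. Then $u=\na^\perp\psi$ is a steady Euler flow in $V^\alpha$, and it does not vanish on $\pa\Om$ by Hopf's lemma. For $\alpha<\frac12$, by (\ref{wedge}), its pressure is $C^{2\alpha}$ exactly when $\pa\Om\in C^{1,2\alpha}$.
\end{rem}

\section{Appendix}
\begin{lemma}\label{eddy}
Let $h$ be harmonic in the unit ball $B$. There is a divergence-free $W\in C_c^\infty(B)^d$ with $\|W\|_{C^1}\le C$ and $\int W\otimes W:D^2h\ge c|D^2h(0)|$.
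\end{lemma}
\noindent{\bf Proof.} We choose axes in which $D^2h(0)$ is diagonal, with decreasing entries. Fix a nonzero $g\in C_c^\infty((0,1))$, and evaluate it at $|y|^2$.

If $d\ge3$, take $W=g\,(y_1e_2-y_2e_1)$. Then $W\cdot\na W=-g^2(y_1e_1+y_2e_2)$. By the orthogonality of spherical harmonics,
\[
\int W\otimes W:D^2h=\int g^2(y_1\pa_1h+y_2\pa_2h)=c\,(h_{11}+h_{22})(0).
\]
For a traceless symmetric matrix of size $d\ge3$, the sum of the two largest eigenvalues is comparable to the norm.

If $d=2$, take $W=(\pa_2\psi,-\pa_1\psi)$ with $\psi=y_2g$. With $z=y_1+iy_2$, we have $W_1+iW_2=g+|z|^2g'-z^2g'$. The function $h_{11}-ih_{12}$ is holomorphic, so
\begin{align*}
\int W\otimes W:D^2h&=\operatorname{Re}\int(W_1+iW_2)^2(h_{11}-ih_{12})\\
&=h_{11}(0)\int(g+|z|^2g')^2 .
\end{align*}
The last integral is positive, and $h_{11}(0)=-h_{22}(0)\ge0$. \qed

\begin{lemma}\label{necas}
Let $q$ be a distribution in $\Om$ with $\na q=\dv S+w$, where $S\in C^\alpha(\oO)$ and $w$ is bounded. Then $q\in C^\alpha(\oO)$, and for $x\in\oO$ and $r\le r_0$,
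\[
\osc_{\Om_r(x)}q\le Cr^\alpha[S]_{C^\alpha(\Om_{Cr}(x))}+Cr\sup_{\Om_{Cr}(x)}|w| .
\]
\end{lemma}
\noindent{\bf Proof.} Let $m(t)=t^\alpha[S]_\alpha+t\sup|w|$, the norms being taken on $\Om_{Cr}(x)$. We have $(\rho_{t/2}-\rho_t)*q=-\pa_i\Psi_t*\pa_iq$. So at the center of any ball of radius $t$ in that set,
\[
t|\na\rho_t*q|+|(\rho_{t/2}-\rho_t)*q|\le Cm(t).
\]
In particular $q$ is continuous in $\Om$. Let $q_t=(\rho_{ct}*q)(\cdot+te_d)$ in a chart, with no shift far from the boundary. Then $|q_t-q_{t/2}|\le Cm(t)$, and by summation $|q-q_t|\le Cm(t)$ in $\Om_r(x)$. For $t=C_1r$ with $C_1$ large, $|\na q_t|\le Cm(r)/r$ in all of $B(x,r)$. The two bounds give the result. \qed

\end{document}
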